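\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Three-Dimensional Instability of the Hou-Luo Blow Up Scenario for the Euler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability theory of the Hou-Luo singularity of the 3D Euler equation, and of its 1D models, allows only perturbations that do not depend on the angle. We study what happens without this restriction. Near the singular circle the swirl is much faster than the meridional flow, and it forms a shear layer. First, we prove that this layer has a growing Kelvin-Helmholtz mode if its thickness is at most its distance from the wall. This is a weak form of the assumption behind the 1D model. Secondly, we prove that one growing mode is enough to break the Hou-Luo scaling. In the nonlinear equation, a perturbation at time $T-\tau$ of size $\exp(-\tau^{-\nu})$ in every $C^N$ does so within time $o(\tau)$. In the linearized equation, generic smooth initial perturbations grow like $\exp(c\tau^{-\mu})$, even if finitely many conditions are imposed on them. The thickness condition is not verified here for the numerically computed profile. Without it, the nonlinear conclusion holds after an arbitrarily small $C^{1,\alpha}$ change of the profile.
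\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the hyperbolic boundary blow up scenario for the 3D Euler equation survives perturbations that are not axisymmetric. We consider
\begin{equation}\label{euler}
u_t+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,\qquad u\cdot n|_{\partial D}=0
\end{equation}
in the periodic cylinder $D=\{r<1\}\times\T$, with cylindrical coordinates $(r,\phi,z)$.

In the simulations of Luo and Hou \cite{LH}, the flow is axisymmetric and the swirl $u^\phi$ is odd in $z$. A singularity forms at a finite time $T$ on the circle $\{r=1,\ z=0\}$. If one assumes that the solution does not depend on the distance from the wall, one arrives at the Hou-Luo (HL) model
\begin{equation}\label{HL}
\omega_t+u\omega_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=H\omega,
\end{equation}
where $\theta$ stands for $(ru^\phi)^2$ and $H$ is the Hilbert transform. Blow up for \eqref{HL} was proved in \cite{six}. Do, Kiselev and Xu \cite{DKX} showed that it persists under smooth changes of the Biot-Savart kernel, and proposed this robustness as a step towards the three-dimensional problem.

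Within the axisymmetric class, robustness has since been confirmed. The HL model has self-similar blow up \cite{CHH,HQWW,HLi}. Chen and Hou \cite{CH} proved, with computer assistance, nearly self-similar blow up from smooth data for the 2D Boussinesq system and for \eqref{euler}. Their solutions are stable under symmetric perturbations that are small in a weighted $C^{1,1/2}$ norm. For singularities without a boundary we refer to \cite{E,CMZ,swirl} and to the introduction of \cite{HLi}.

Vasseur and Vishik \cite{VV} proved that the linearized flow around a blow up solution is unbounded; see \cite{LVV} for the axisymmetric case. Growth of this kind can be caused by a mere shift of the blow up time, and it is compatible with stability of the profile \cite{CH2}. The instability studied here is faster than any power of $\tau=T-t$.

It comes from a part of the flow that the reduction to \eqref{HL} hides. The meridional flow that drives the singularity has gradient of order $\tau^{-1}$. The swirl has gradient of order $\tau^{-1-\mu}$, with $\mu\approx1.46$. An axisymmetric perturbation feels the swirl only through the centrifugal force. Any other perturbation sees an almost steady shear flow $G(x,y)e_\phi$, which lasts for about $\tau^{-\mu}$ of its own turnover times.

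\medskip
Our first result, Theorem \ref{mode}, is a sufficient condition for this shear flow to have a growing mode. It is met if the swirl layer, far from the singular circle, is no thicker than its distance from the wall. It is also met if the swirl is close to the profile of the HL model on a large box.

The condition is a version of the criteria of Tollmien and Lin \cite{Lin} for flows that depend on two transverse variables. The eigenvalue problem for such flows appears in \cite{HH}, and its neutral modes are studied in \cite{Deg}. The closest rigorous result that we know is due to Lin and Zeng \cite{LZ2}, who treat small perturbations of unstable planar shears. The physical mechanism is familiar as streak instability \cite{Wal}.

\medskip
Our second result, Theorem \ref{main}, shows that a growing mode breaks the Hou-Luo scaling in the full equation \eqref{euler}. For any $0<\nu<\mu$, a perturbation of size $\exp(-\tau^{-\nu})$ raises the meridional gradient from $\tau^{-1}$ to $\tau^{-1-\mu+\nu}$, in a vanishing fraction of the remaining time. In the appendix we show that, for the linearized equation, growth of order $\exp(c\tau^{-\mu})$ is triggered by generic smooth perturbations at $t=0$. This excludes polynomial stability estimates of any finite codimension in any Sobolev space.

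\medskip
These results stop short of an unconditional statement about the computed singularity. The condition of Theorem \ref{mode} is the sign of one integral of the profile, and we have not evaluated it on the numerical data. We do prove that it can always be achieved by an arbitrarily small $C^{1,\alpha}$ change of the profile, for any $\alpha<1$. Also, Theorem \ref{mode} concerns odd swirl, as in \cite{LH,DKX}, while the Euler solutions of \cite{CH} have even swirl. The other two theorems do not use parity, but for even swirl the growing mode remains a hypothesis. Finally, we do not claim that the perturbed solutions stay regular.

\section{Derivation of the Limiting Equations}\label{deriv}

For a small length $\ell$, introduce the coordinates
\[
x=\frac z\ell,\qquad y=\frac{1-r^2}{2\ell},\qquad \zeta=\frac\phi\ell,
\]
where $z$ ranges over a period centered at $0$. On the dilated cylinder $\ell^{-1}D$ the volume element is exactly $dx\,dy\,d\zeta$, and the metric tends smoothly to the Euclidean one on compact sets as $\ell\to0$. From now on $H$ denotes the half-plane $\{y>0\}$.

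By a \emph{profile} we mean a function $G\in C^1(\overline H)$ with $G(0,0)=0$ and $\nabla G\to0$ at infinity. We write $(\nabla u)v=v\cdot\nabla u$, and set
\[
E_\ell=e_\phi\otimes\big(G_x(x,y)\,e_z-G_y(x,y)\,e_r\big).
\]
A smooth axisymmetric solution on $[0,T)$ \emph{has swirl profile $G$} if, for some $\beta,\mu>0$,
\begin{equation}\label{prof}
\lim_{t\to T}\big\|\tau^{1+\mu}\nabla u(t)-E_{\ell(t)}\big\|_{L^\infty}=0,\qquad \ell(t)=\tau^\beta .
\end{equation}
Let $P_\perp$ be the projection onto the plane spanned by $e_r$ and $e_z$. The behavior observed in \cite{LH} is
\begin{equation}\label{scal}
u^\phi\approx\tau^{\beta/2-1}G(x,y),\qquad \|P_\perp\nabla u\|_{L^\infty}=O(\tau^{-1}),\qquad \beta\approx2.9,
\end{equation}
where $G$ is odd in $x$ and $G^2$ is the temperature profile of the Boussinesq system. This corresponds to \eqref{prof} with $\mu=\beta/2$.

On the length scale $\ell$ and the time scale $\tau^{1+\mu}$, such a solution looks like the steady flow $Ge_\zeta$. The linearization around this flow is
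\begin{equation}\label{lim}
v_t+Gv_\zeta+Ev+\nabla p=0,\qquad \dv v=0,\qquad v\cdot e_y|_{y=0}=0,
\end{equation}
where $Ev=(v\cdot\nabla G)e_\zeta$. We call $G$ \emph{unstable} if \eqref{lim} has a weak solution $e^{\lambda t+ik\zeta}\hat v(x,y)$ with $k>0$, $\re\lambda>0$ and $0\neq\hat v\in L^2(H)$.

We consider \eqref{lim} on $M=H\times(\R/\frac{2\pi}k\Z)$. Let $\PP$ be the Leray projection onto the space $L^2_\sigma$ of divergence free fields tangent to the boundary. The pressure solves $\Delta p=-2\dv(Ev)$ with the Neumann condition. Hence \eqref{lim} is solved by the group $e^{tL}$ on $L^2_\sigma(M)$, where
\[
L=-G\partial_\zeta+(1-2\PP)E
\]
is a bounded perturbation of a skew-adjoint operator. There are no other weak solutions in $L^\infty_tL^2_\sigma$. Indeed, on each nonzero Fourier mode in $\zeta$ the time integral of the pressure is tempered, so the Neumann problem determines it. On the zero mode its gradient is in $L^2$.

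We will also use the following standard fact \cite{Tem,Fer}.

\begin{proposition}[Local Existence and Continuation]\label{lwp}
For smooth divergence free data tangent to $\partial D$, equation \eqref{euler} has a unique smooth local solution. It can be continued for as long as $\|\nabla u\|_{L^\infty}$ remains bounded.
\end{proposition}

\section{The Swirl Layer: Existence of a Growing Mode}\label{layer}

In this section we consider profiles of the following type:
\begin{itemize}
\item $G=xh$, where $h$ is smooth and positive on $\overline H$;
\item $h$ is even in $x$;
\item $\nabla\log h$ is bounded.
\end{itemize}
Define the thickness of the layer at distance $y$ from the wall by
\[
d(y)=\int_0^\infty\frac{h(x,y)^2}{h(0,y)^2}\,dx .
\]

\begin{theorem}\label{mode}
A profile of this type is unstable if there is a real $\varphi\in C_c^\infty(H)$, even in $x$, with
\begin{equation}\label{crit}
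q(\varphi):=\int_H\Big(h^2|\nabla\varphi|^2+\frac{\partial_x(h^2)}{x}\,\varphi^2\Big)\,dx\,dy<0 .
\end{equation}
In particular:

\smallskip
{\bf (a)} $G$ is unstable if there are $c>0$ and $b<1$ such that, for all large $y$ and all $x$,
\[
d(y)\le y,\qquad h(x,y)\le h(0,y),\qquad h(0,y)\ge cy^{-b}.
\]

{\bf (b)} Let $h_0(x)$ be smooth, even, positive, nonconstant and nonincreasing for $x>0$. There is a rectangle such that $G$ is unstable whenever $h$ is close enough to $h_0$ in $C^2$ on this rectangle.

\smallskip
{\bf (c)} For every $\alpha<1$, any profile of this type can be made unstable by adding a smooth odd function, compactly supported in $H$, with arbitrarily small $C^{1,\alpha}$ norm.
\end{theorem}

\begin{remark}
Under the scaling \eqref{scal}, $G$ is homogeneous of degree $\frac12-\frac1\beta$ at infinity. This gives $b=\frac12+\frac1\beta$, which is less than $1$ since $\beta>2$. The derivation of the HL model assumes that $d$ is constant, whereas (a) allows it to grow linearly. The temperature profile $\Theta$ of the HL model constructed in \cite{HQWW} has $\Theta/x^2$ decreasing, so (b) applies with $h_0=\sqrt{\Theta}/|x|$. The thin perturbations in (c) are of the kind used by Lin and Zeng \cite{LZ1} near Couette flow.
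\end{remark}

We look for a mode with real growth rate $\lambda=k\sigma$. Put $w=\sigma+iG$. The pressure should satisfy
\begin{equation}\label{ray}
\dv(w^{-2}\nabla p)=k^2w^{-2}p\quad\text{in }H,\qquad p_y|_{y=0}=0 .
\end{equation}
Write $p=w\psi$ and $D_\sigma\psi=\nabla p/w=\nabla\psi+\psi\nabla w/w$. Suppose that $\psi\in H^1(H)$ is nonzero and that $p$ solves \eqref{ray} weakly. Then
\[
\hat v_\perp=-k^{-1}D_\sigma\psi,\qquad \hat v\cdot e_\zeta=-i\psi-\frac{\hat v_\perp\cdot\nabla G}{kw}
\]
defines a nonzero mode in $L^2$. Here $\hat v_\perp$ consists of the $x$ and $y$ components. These formulas are the momentum equations, and \eqref{ray} is the divergence and boundary condition.

The plan is to solve \eqref{ray} in the quadrant $H_+=H\cap\{x>0\}$, where $G$ has a sign, and to reduce the matching across $x=0$ to a real symmetric problem. On $H^1(H_+)$ consider the form
\[
a_\sigma(\psi,\psi')=\int_{H_+}\big(D_\sigma\psi\cdot D_\sigma\psi'+k^2\psi\psi'\big).
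\]
In this section products and squares of complex vectors are bilinear. Let $V$ be the subspace of functions vanishing on $x=0$, and let $A_\sigma:V\to V^*$ be the operator defined by $a_\sigma$.

\begin{lemma}\label{inv}
For each $k>0$ the operators $A_\sigma$ are invertible, and their inverses are bounded uniformly in $\sigma>0$.
\end{lemma}

\begin{proof}
The form is symmetric, so it suffices to prove $\|\psi\|_{H^1}\le C\|A_\sigma\psi\|$. Let $\vartheta=\arg w\in(0,\pi/2)$ and $e=|w|^{-2}(|\nabla p|^2+k^2|p|^2)$. Set
\[
X^2=\int_{H_+}e,\qquad Y^2=\int_{H_+}e\sin2\vartheta,\qquad Z^2=\int_{H_+}|\nabla\vartheta|^2|\psi|^2 .
\]
We have $|\nabla\vartheta|\le|\nabla w/w|\le x^{-1}+C$. For $x<1$, $h(x,y)$ is comparable to $h(0,y)$, so $|\psi(x,y)|\le C\int_0^x|p_x/w|$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|\psi/x\|_{L^2(x<1)}\le C\|D_\sigma\psi\|_{L^2},
\end{equation}
with $C$ independent of $k$ and of $\sigma\ge0$. Together with $\|\psi/x\|_{L^2}\le2\|\psi_x\|_{L^2}$, this shows that $X$ is comparable to $\|\psi\|_{H^1}$, uniformly in $\sigma$.

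We use two test functions:
\[
a_\sigma(\psi,e^{-2i\vartheta}\bar\psi)=\int_{H_+}e^{-2i\vartheta}e,\qquad
a_\sigma(\psi,\bar\psi)=X^2+2i\int_{H_+}|w|^{-2}\bar p\,\nabla\vartheta\cdot\nabla p .
\]
They give
\begin{equation}\label{two}
Y^2\le CX\|A_\sigma\psi\|,\qquad X\le C\|A_\sigma\psi\|+2Z .
\end{equation}
We claim that $Z^2\le C\int e\sqrt{\sin2\vartheta}$. Note that $|\nabla\vartheta|=\sigma|\nabla G|/|w|^2$ and $\sin2\vartheta=2\sigma G/|w|^2$. For $x\ge1$ we have $|\nabla\vartheta|\le C\sin2\vartheta$, which gives the claim in that region. For $x<1$ fix $y$ and put $s=\sigma/h(0,y)$. Up to constants,
\[
|w|\sim h(0,y)(s+x),\qquad \sin2\vartheta\sim\frac{sx}{(s+x)^2},\qquad |\nabla\vartheta|\lesssim\frac{s}{(s+x)^2}.
\]
Since $|p(x)|^2\le2\sqrt x\int_0^x\sqrt{t}\,|p_x(t)|^2dt$, we get
\[
\int_0^1\frac{s^2|p|^2}{(s+x)^6}\,dx\le C\int_0^1\frac{s^2\sqrt t\,|p_x|^2}{(s+t)^{9/2}}\,dt
\le C\int_0^1\frac{\sqrt{st}}{s+t}\,\frac{|p_x|^2}{(s+t)^2}\,dt .
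\]
Dividing by $h(0,y)^2$ and integrating in $y$ proves the claim.

Thus $Z^2\le CXY$, and \eqref{two} yields $X\le C\|A_\sigma\psi\|+CX^{3/4}\|A_\sigma\psi\|^{1/4}$. The lemma follows.
\end{proof}

For real $f\in H^{1/2}(0,\infty)$, let $\psi_f\in H^1(H_+)$ be the function with trace $f$ on $x=0$ such that $a_\sigma(\psi_f,\cdot)$ vanishes on $V$. Define
\[
Q_\sigma(f)=\re a_\sigma(\psi_f,\psi_f).
\]

\begin{lemma}\label{neg}
Assume \eqref{crit}. Then there are $k,\sigma>0$ and $f$ with $Q_\sigma(f)<0$.
\end{lemma}

\begin{proof}
Let $\Phi=h\varphi$. Since $\Delta G/G=\Delta h/h+2h_x/(xh)$, integration by parts gives
\[
q(\varphi)=\int_H\Big(|\nabla\Phi|^2+\frac{\Delta G}{G}\Phi^2\Big).
\]
Put $f_0(y)=-\int_y^\infty(\Phi G_x)(0,y')\,dy'$ and $P=\chi(x)f_0(y)$. Here $\chi$ is an even cutoff, equal to $1$ near $0$, with support so small that $|x|<1$ and $G_x>0$ on the support of $P$. With $\nabla^\perp=(-\partial_y,\partial_x)$, the field $N=\nabla P-\Phi\nabla^\perp G$ has compact support and vanishes on $x=0$. Hence $|N|\le C|G|$.

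Take $f=f_0/\sigma$. Every function with this trace has the form $P/w+\psi$ with $\psi\in V$, and corresponds to $p=P+w\psi$. Introduce
\[
\xi=i\nabla^\perp(\Phi/w),\qquad F_\sigma=\frac{\nabla P}w-w\xi=\frac Nw-i\nabla^\perp\Phi .
\]
Then
\[
(\nabla p/w)^2=(D_\sigma\psi+F_\sigma)^2+2\nabla p\cdot\xi+(\nabla\Phi-\Phi\nabla w/w)^2 .
\]
The field $\xi$ is divergence free, so $\int_{H_+}\nabla p\cdot\xi=i\sigma^{-1}\int_0^\infty f_0\Phi_y(0,y)\,dy$. This is purely imaginary and does not depend on $\psi$. The last term turns into its complex conjugate under $x\to-x$. Therefore the real part of its integral over $H_+$ equals
\[
\frac12\int_H\Big(|\nabla\Phi|^2+\frac{\Delta w}{w}\Phi^2\Big).
\]
This tends to $q(\varphi)/2$ as $\sigma\to0$, because $|\Delta G|\le C|G|$ on the support of $\Phi$. We conclude that
\[
Q_\sigma(f)=\tfrac12q(\varphi)+\re J_\sigma(\psi_\sigma)+o(1),
\]
where $\psi_\sigma$ is the critical point on $V$ of
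\[
J_\sigma(\psi)=\int_{H_+}\big((D_\sigma\psi+F_\sigma)^2+k^2(\psi+P/w)^2\big)=a_\sigma(\psi,\psi)+2l_\sigma(\psi)+J_\sigma(0).
\]
Here $l_\sigma(\psi)=\int_{H_+}(F_\sigma\cdot D_\sigma\psi+k^2P\psi/w)$. So $A_\sigma\psi_\sigma=-l_\sigma$ and $J_\sigma(\psi_\sigma)=l_\sigma(\psi_\sigma)+J_\sigma(0)$.

Fix $k\le1$ and let $\sigma\to0$. The fields $F_\sigma$ are uniformly bounded and converge to $-iF$, where $F=N/G+\nabla^\perp\Phi$ is real. The functions $xF_\sigma\cdot\nabla w/w$ and $xP/w$ are also uniformly bounded and converge pointwise. All of them have fixed compact support. By Hardy's inequality, $l_\sigma\to l_0$ in $V^*$. Moreover,
\[
\re\int_{H_+}\frac{P^2}{w^2}=\frac12\int_H\frac{P^2}{w^2}=O(1),
\]
as one sees by writing $w^{-2}=-(w_x^{-1}\partial_x)^2\log w$ and integrating by parts twice.

By Lemma \ref{inv}, a subsequence of $\psi_\sigma$ converges weakly in $V$. Its limit solves $a_0(\psi,\cdot)=-l_0$, where $D_0\psi=\nabla\psi+\psi\nabla G/G$. On real functions $a_0$ is real and positive, and $l_0$ is purely imaginary. So the limit is $i\psi_0$ with $\psi_0$ real. Along the subsequence,
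\begin{align*}
\limsup\re J_\sigma(\psi_\sigma)&\le-\|D_0\psi_0-F\|_{L^2}^2-k^2\|\psi_0\|_{L^2}^2+2k^2\int_{H_+}\frac{P\psi_0}G+Ck^2\\
&\le-\|D_0\psi_0-F\|_{L^2}^2+Ck^2\big(1+\|D_0\psi_0\|_{L^2}\big)\le Ck^2 .
\end{align*}
We used \eqref{hardy}, and $C$ does not depend on $k$. It remains to take first $k$ and then $\sigma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mode}]
Fix $k$ from Lemma \ref{neg}. For $\sigma>0$ the coefficient $\nabla w/w$ vanishes at infinity, is $O(1/\sigma)$, and is continuous in $\sigma$ with values in $L^\infty$. Hence $Q_\sigma$ is a compact perturbation of the coercive form
\[
Q_\infty(f)=\min\Big\{\int_{H_+}|\nabla\psi|^2+k^2|\psi|^2:\ \psi|_{x=0}=f\Big\}.
\]
It is norm continuous in $\sigma$ and tends to $Q_\infty$ as $\sigma\to\infty$. By Lemma \ref{neg}, the bottom of its spectrum equals zero for some $\sigma>0$, and then $Q_\sigma$ has a nonzero $f$ in its kernel.

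Extend $\psi_f$ to $H$ by $\psi(-x,y)=\overline{\psi(x,y)}$. The extension lies in $H^1(H)$ because $f$ is real. Let $\psi'\in H^1(H)$ have the same symmetry, and let $f'$ be its trace. The weak form of \eqref{ray}, tested on $w\psi'$, equals
\[
2\re a_\sigma(\psi_f,\psi')=2\re a_\sigma(\psi_f,\psi_{f'})=0 .
\]
Such functions $\psi'$ span $H^1(H)$ over $\mathbb C$. Thus \eqref{ray} holds, and $G$ is unstable.

For the three special cases, let $\chi$ be an even cutoff, equal to $1$ near $0$ and nonincreasing for $x>0$.

\smallskip
{\bf (a)} We may assume $b>0$. Write $\gamma(y)=h(0,y)$, which is bounded, and take $\varphi=\chi(x/A)g(y)$ with $g$ supported where the hypotheses hold. Integrating by parts in $x$,
\[
\lim_{A\to\infty}q(\varphi)=2\int\big(\gamma^2d\,(g')^2-Jg^2\big)\,dy,\qquad J(y)=\int_0^\infty\frac{\gamma^2-h^2}{x^2}\,dx .
\]
The function $\gamma^2\mathbf 1_{x<y}-h^2$ has the sign of $x^{-2}-y^{-2}$, and its integral over $x>0$ is nonnegative. Hence $J\ge\gamma^2/y$. The limit is therefore at most $2\int\gamma^2\big(y(g')^2-g^2/y\big)\,dy$.

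Take $g=\min(y^b,n^{2b}y^{-b})$, for which $y(g')^2=b^2g^2/y$. Cutting $g$ off at a fixed height costs $O(1)$. Cutting it off near infinity and smoothing it cost arbitrarily little. Since $\int\gamma^2g^2\,dy/y\ge c^2\log n-C$, we obtain \eqref{crit} for large $n$.

\smallskip
{\bf (b)} For $h=h_0$ and $\varphi=\chi(x/A)\chi(y/B-y_0)$, with $y_0$ so large that the support lies in $H$, we have
\[
q(\varphi)\le B\big(CA^{-1}+CAB^{-2}-c\big)
\]
for large $A$. This is negative for suitable $A$ and $B$. For fixed $\varphi$, the quantity $q(\varphi)$ is continuous with respect to the $C^2$ norm of the even function $h$.

\smallskip
{\bf (c)} Fix $\varphi=\chi(x)g(y)$ with $g\not\equiv0$, and $0\le g_1\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $g$. Replace $h$ by $h\,(1+\eps\chi(x/s)g_1(y))$ with $s,\eps$ small. Then $q(\varphi)\le C-c\eps/s$, while $G$ changes by $O(\eps s^{-\alpha})$ in $C^{1,\alpha}$. Take $\eps=s^{(1+\alpha)/2}$ and let $s\to0$.
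\end{proof}

\section{Instability of Blow Up with Respect to Perturbations}\label{nonlin}

In this section $G$ is any unstable profile, with no assumption of parity. All velocity fields are smooth, divergence free and tangent to the boundary.

\begin{theorem}\label{main}
There are positive constants $\delta,c,C$ and $C_N$, depending only on $G$, with the following property. Let $u_0$ be an axisymmetric field on $D$ such that
\[
\|S^{-1}\nabla u_0-E_\ell\|_{L^\infty}\le\delta
\]
for some $S>0$ and $0<\ell\le\delta$. Then for every $n\ge C$ there is a field $\tilde u_0$ with
\[
\|\tilde u_0-u_0\|_{C^N}\le C_NS\ell^{1-N}e^{-n}\qquad\text{for all }N,
\]
such that the solution $\tilde u$ of \eqref{euler} with data $\tilde u_0$ is smooth up to a time $t_*\le Cn/S$ at which
\[
\|P_\perp\nabla\tilde u(t_*)\|_{L^\infty}\ge cS/n .
\]
\end{theorem}

Taking $S=\tau^{-1-\mu}$ and $n=2\tau^{-\nu}$, we obtain the following.

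\begin{corollary}\label{cor}
Let $u$ have an unstable swirl profile, and let $0<\nu<\mu$. For every $t$ close to $T$ there is a perturbation of $u(t)$, of size at most $C_N\exp(-\tau^{-\nu})$ in $C^N$ for all $N$, whose solution satisfies
\[
\|P_\perp\nabla\tilde u(t')\|_{L^\infty}\ge c\,\tau^{-1-(\mu-\nu)}\qquad\text{for some }t'\in[t,\,t+C\tau^{1+\mu-\nu}].
\]
\end{corollary}

\begin{remark}
Since $t'-t=o(\tau)$, this contradicts the second relation in \eqref{scal}, and no small change of the blow up time or of the scaling parameters restores it. Only one time slice is used, so it is enough to have \eqref{prof} along a sequence of times.

If $G$ is an arbitrary profile of the type considered in Section \ref{layer}, let $\tilde G$ be the unstable profile from Theorem \ref{mode}(c). Then the same conclusion holds with $u(t)$ replaced by the axisymmetric field $u(t)+S\ell(\tilde G-G)e_\phi$. So no $C^{1,\alpha}$ neighborhood of such a profile, in self-similar variables, tolerates non-axisymmetric perturbations of polynomial size in $\tau$.
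\end{remark}

The difficulty in the proof is that the mode must keep growing for an unbounded number of turnover times, while the flow stays at a small but fixed distance from $Ge_\zeta$. We first set up this problem.

Let $k$ be the wave number of a growing mode, and suppose that $m=k/\ell\ge2$ is an integer. Let $D_\ell$ be the cylinder $\ell^{-1}D$ modulo rotation by $2\pi/m$. The coordinates of Section \ref{deriv} identify it with a large box in $M$. We write $\|\cdot\|$ for the $L^2$ norm, and understand weak convergence on compact subsets of $\overline M$. On $D_\ell$ consider
\begin{equation}\label{pert}
v_t+b\cdot\nabla v+Bv+\nabla p=0,\qquad \dv v=0,\qquad v\cdot n=0,
\end{equation}
where $b$ is a velocity field and $B$ is a smooth matrix. We call the coefficients \emph{$\delta$-admissible} if, at all times considered,
\begin{itemize}
\item $\ell\le\delta$;
\item $|\nabla b-E_\ell|+|B-E_\ell|\le\delta$ everywhere;
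\item $|b|\le\delta$ on the circle $x=y=0$.
\end{itemize}
The energy estimate gives $\|v(t)\|\le e^{Ct}\|v(0)\|$.

We will need the Lagrangian form of \eqref{pert}. Let $X$ be the flow of $b$, and put $W=(\nabla X)^{-1}v\circ X$ and $\pi=p\circ X$. Then $W$ is divergence free and tangent to the boundary, and
\begin{equation}\label{lag}
gW_t+NW+\nabla\pi=0,\qquad g=(\nabla X)^T\nabla X,\quad N=(\nabla X)^T\big((\nabla b+B)\circ X\big)\nabla X .
\end{equation}
Also $\|v\|^2=\int gW\cdot\overline W$. Testing with $\overline{W_t}$ gives $\|W_t\|+\|\nabla\pi\|\le C\|W\|$ on bounded time intervals. So \eqref{lag} is a linear ODE in $L^2_\sigma$, and its generator is norm continuous with respect to $g,N\in L^\infty$.

\begin{lemma}\label{couette}
Consider \eqref{lim} in the half-space $H\times\R$, with $G$ replaced by $\gamma_1x+\gamma_2y$. For every $\eps>0$ its solutions satisfy $\|v(t)\|\le C_\eps e^{\eps t}\|v(0)\|$, uniformly for $\gamma=(\gamma_1,\gamma_2)$ in a bounded set.
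\end{lemma}

\begin{proof}
Take the Fourier transform in $\zeta$, with frequency $\kappa\ne0$, and let $f=\gamma\cdot v_\perp$. Then
\[
(\partial_t+i\kappa G)f=-\gamma\cdot\nabla p,\qquad \Delta p=-2i\kappa f,\qquad p_y|_{y=0}=0,
\]
where $\Delta=\partial_x^2+\partial_y^2-\kappa^2$. Also $\frac d{dt}\|v\|\le\|f\|$.

Suppose $\gamma_1\neq0$. Take the Fourier transform in $x$ and follow the frequency $\xi(t)=\xi-\kappa\gamma_1t$. In $L^2_y$ we have $\|\nabla p\|\le2|\kappa|(\kappa^2+\xi(t)^2)^{-1/2}\|f\|$. The time integral of this factor is at most $C_\gamma\log(2+t)$, so $v$ grows at most polynomially.

Suppose $\gamma_1=0$. Then $f$ vanishes on the wall and $(\partial_t+i\kappa G)\Delta f=0$. So $f(t)=\Delta_D^{-1}e^{-i\kappa Gt}\Delta_Df(0)$, where $\Delta_D$ has the Dirichlet condition. The adjoint of this operator has norm at most $C_\gamma(1+t)^2$, and again the growth is polynomial.

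Thus for each $\gamma$ there is $t_\gamma$ at which the solution operator has norm less than $e^{\eps t_\gamma}$. By \eqref{lag}, this norm is continuous in $\gamma$. Compactness and the semigroup property give the uniform bound.
\end{proof}

The next lemma says that short waves do not grow exponentially. It is in the spirit of the description of the essential spectrum in \cite{Vis}.

\begin{lemma}\label{short}
Let $v_j$ solve \eqref{pert} on $[0,t_0]$ with $\delta_j$-admissible coefficients, where $\delta_j\to0$. Assume that $\|v_j(0)\|\le1$ and $v_j(0)\rightharpoonup v_*$.

\smallskip
{\bf (a)} $v_j(t)\rightharpoonup e^{tL}v_*$ for every $t\le t_0$.

\smallskip
{\bf (b)} If $v_*=0$, then $\limsup\|v_j(t_0)\|\le C_\eps e^{\eps t_0}$ for every $\eps>0$, where $C_\eps$ depends only on $\eps$ and $G$. The same is true for sequences of solutions of \eqref{lim} on $M$.
\end{lemma}

\begin{proof}
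{\bf (a)} On compact sets, $b_j\to Ge_\zeta$ in $C^1$ and $B_j\to E$ uniformly. The pairings of $v_j$ with smooth compactly supported divergence free fields are equicontinuous in time. Every limit is a weak solution of \eqref{lim} in $L^\infty_tL^2_\sigma$, and such solutions are unique.

\smallskip
{\bf (b)} We use \eqref{lag} and drop the index $j$. On compact sets, $X\to(x,y,\zeta+tG)$ in $C^1$, and
\[
g\to(1+tE)^T(1+tE),\qquad N\to2(1+tE)^TE
\]
uniformly. By (a), $W(t)\rightharpoonup0$ for each $t$. Any weak limit $(W',\nabla\pi')$ of $(W_t,\nabla\pi)$ at time $t$ satisfies $(1+tE)^T(1+tE)W'+\nabla\pi'=0$ with $W'\in L^2_\sigma(M)$. Testing with $\overline{W'}$ shows that it is zero. Hence $W_t\rightharpoonup0$ and, after subtracting constants, $\pi\to0$ in $L^2_{loc}$.

Fix $\rho>0$. Choose smooth functions $\chi_0,\dots,\chi_I$, independent of $j$, with $\sum\chi_i^2=1$ and the following properties. The function $\chi_0$ equals $1$ outside a compact set, and $|E|\le\rho$ on its support. Each of the others is supported in a small ball on which $E$ varies by at most $\rho$.

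Let $i\ge1$. Regard $\chi_iW$ as a field on the half-space, and put $W_i=\PP(\chi_iW)$. The divergence $\nabla\chi_i\cdot W$ tends weakly to zero and has fixed compact support. Therefore $W_i-\chi_iW\to0$ in $L^2$, and the same holds for the time derivative. Let $g^i,N^i$ be the limiting coefficients frozen at a point of the ball. Then
\[
\|g^i\partial_tW_i+N^iW_i+\nabla(\chi_i\pi)\|\le C\rho\big(\|\chi_iW_t\|+\|\chi_iW\|\big)+o(1),
\]
where $C$ depends on $t_0$ but not on $\rho$. The frozen equation is the Lagrangian form of the problem in Lemma \ref{couette}. By Duhamel's formula,
\[
\|\chi_ig^{1/2}W(t_0)\|\le C_\eps e^{\eps t_0}\|\chi_iW(0)\|+C\rho\Big(\|\chi_iW(t_0)\|+\int_0^{t_0}\big(\|\chi_iW_t\|+\|\chi_iW\|\big)dt\Big)+o(1).
\]
On the support of $\chi_0$ we have $|B\circ X|\le\rho+o(1)$. The local energy identity gives
\[
\frac d{dt}\|\chi_0g^{1/2}W\|^2\le C\rho+2\Big|\int\pi\,\overline W\cdot\nabla\chi_0^2\Big|+o(1)=C\rho+o(1).
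\]
Summing squares, we find $\limsup\|v_j(t_0)\|\le C_\eps e^{\eps t_0}+C\sqrt\rho$, where we take $C_\eps\geq1$. Now let $\rho\to0$. The proof for \eqref{lim} is the same.
\end{proof}

We can now show that the growth persists. The argument adapts an idea of Keller and Liverani \cite{KL} to time dependent coefficients.

\begin{lemma}\label{grow}
There are $\delta_0,\sigma_1,T_0,c>0$, a compact set $\Sigma\subset\overline M$, and a real divergence free field $v_0\in C_c^\infty(M)$ with $\partial_\zeta^2v_0=-k^2v_0$, such that the following holds. If $t$ is a multiple of $T_0$ and the coefficients are $\delta_0$-admissible on $[0,t]$, then the solution of \eqref{pert} with data $v_0$ satisfies
\[
\|v(t)\|_{L^2(\Sigma)}\ge ce^{\sigma_1t}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{short}(b), the essential norm of $e^{tL}$ is at most $C_\eps e^{\eps t}$. So the spectrum of $e^L$ outside the closed unit disk consists of isolated eigenvalues of finite multiplicity. One of them is $e^\lambda$. Choose $0<\sigma_0<\sigma_1<\sigma_2<\re\lambda$ so that no point of the spectrum has modulus in $[e^{\sigma_0},e^{\sigma_2}]$. Let $\Pi$ be the finite rank spectral projection for the outer part. For integers $t\geq 0$,
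\begin{equation}\label{dich}
\|e^{tL}(1-\Pi)\|\le Ce^{\sigma_0t},\qquad \|e^{tL}\Pi v\|\ge ce^{\sigma_2t}\|\Pi v\| .
\end{equation}
Extend $\Pi$ to $L^2(M)$ as $\Pi\PP$, and fix a compact injective operator $\mathcal K$ on $L^2(M)$. We apply these operators to fields on $D_\ell$ after truncating them to $|x|,y\le\ell^{-1/2}$. By Lemma \ref{short}(a), for each fixed $t$,
\begin{equation}\label{weak}
\big\|\mathcal K\big(v(t)-e^{tL}\PP v(0)\big)\big\|+\big\|\Pi\big(v(t)-e^{tL}\PP v(0)\big)\big\|\le o(1)\|v(0)\|\qquad\text{as }\delta\to0 .
\end{equation}

Fix an integer $t_0$ with $C_\eps e^{\eps t_0}<e^{\sigma_0t_0}$ for $\eps=\sigma_0/2$. There is $A$ such that, for all small $\delta$,
\begin{equation}\label{LY}
\|v(t_0)\|\le e^{\sigma_0t_0}\|v(0)\|+A\|\mathcal Kv(0)\| .
\end{equation}
Otherwise \eqref{LY} would fail with $A=j$ and $\delta_j\to0$ for some $v_j$ with $\|v_j(0)\|=1$. Then $\mathcal Kv_j(0)\to0$, so $v_j(0)\rightharpoonup0$, contrary to Lemma \ref{short}(b).

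Let $T_0$ be a multiple of $t_0$. Iterating \eqref{LY} and using \eqref{dich} and \eqref{weak}, we get for small $\delta$
\[
\|v(T_0)\|\le CT_0e^{\sigma_0T_0}\|v(0)\|+A_1\|\Pi v(0)\|,
\]
where $A_1\ge1$ depends on $T_0$ and $C$ does not. For large $T_0$, therefore,
\begin{align*}
\|v(T_0)\|&\le\tfrac12e^{\sigma_1T_0}\|v(0)\|+A_1\|\Pi v(0)\|,\\
\|\Pi v(T_0)\|&\ge2e^{\sigma_1T_0}\|\Pi v(0)\|-o(1)\|v(0)\| .
\end{align*}
For small $\delta$ it follows that the cone $\|v\|\le2A_1\|\Pi v\|$ is preserved over each time step $T_0$, and that on it $\|\Pi v\|$ grows at least by the factor $e^{\sigma_1T_0}$.

The field $\re(e^{ik\zeta}\hat v)$ is in the range of $\Pi$. So a good smooth, compactly supported, divergence free approximation $v_0$ with the same frequency lies in the cone. Finally, $\Pi$ has finite rank, so $\|\Pi v\|\le C\|v\|_{L^2(\Sigma)}+(4A_1)^{-1}\|v\|$ for large $\Sigma$. On the cone this gives $\|v\|_{L^2(\Sigma)}\ge c\|\Pi v\|$.
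\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $\ell$ by $k/m$, where $m$ is the integer nearest to $k/\ell$. For small $\delta$ this changes $E_\ell$ very little. Measure lengths in units of $\ell$ and time in units of $1/S$. Put
\[
\tilde u_0=u_0-e^{-n}k^{-2}\partial_\zeta v_0 .
\]
The solution $\tilde u$ is invariant under rotation by $2\pi/m$. In particular its horizontal part vanishes on the axis, so that $|\tilde u^r|+|\tilde u^\phi|\le Cr\|\nabla\tilde u\|_{L^\infty}$.

Let $T_*\geq1$ be a multiple of $T_0$ and let $\eta\le1$, both to be chosen. Suppose that
\begin{equation}\label{boot}
\|P_\perp\nabla\tilde u(t)\|_{L^\infty}\le\eps:=\eta/T_*
\end{equation}
for all $t\le T_*$ at which $\tilde u$ exists. We will reach a contradiction.

We first show that the swirl layer keeps its shape. Let $\omega$ be the vorticity of $\tilde u$. Since $\nabla\tilde u$ is traceless, \eqref{boot} gives
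\[
\nabla\tilde u=e_\phi\otimes(e_\phi\times\omega)+O(\eps),\qquad \omega^\phi=O(\eps).
\]
Along trajectories,
\[
\dot\omega^z=e_z\cdot(\nabla\tilde u)\omega,\qquad \dot\omega^r=e_r\cdot(\nabla\tilde u)\omega+\frac{\tilde u^\phi}r\omega^\phi .
\]
Both right hand sides are $O(\eps\|\nabla\tilde u\|_{L^\infty})$. Hence $\|\nabla\tilde u\|_{L^\infty}\le C$, and $\omega^r,\omega^z$ change by at most $C\eta$ along each trajectory. By Proposition \ref{lwp}, $\tilde u$ exists on $[0,T_*]$.

Follow one particle that starts on the circle $x=y=0$. Pass to the frame that translates along the axis and rotates around it together with this particle. On the wall $|\tilde u^\phi/r|=|e_r\cdot(\nabla\tilde u)e_\phi|\le\eps$, so the angular velocity of the frame is at most $\eps$. In this frame the velocity on the circle $x=y=0$ is $O(\eps)$. By \eqref{boot} and periodicity in $\zeta$, the meridional position $Y$ of any particle relative to the circle obeys $|\dot Y|\le C\eps(1+|Y|)$. So $Y$ moves by at most $C\eta(1+|Y|)$.

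Since $\nabla G$ is continuous and vanishes at infinity, $\nabla\tilde u$ is as close to $E_\ell$ as we like on all of $[0,T_*]$, provided $\delta$, $\eta$ and $e^{-n}$ are small. The required smallness does not depend on $T_*$.

Now let $v=\partial_\zeta\tilde u$, where the derivative acts on the cylindrical components. By rotation invariance, $v$ solves the linearization of \eqref{euler} around $\tilde u$. In the moving frame this is an equation of the form \eqref{pert} with $\delta_0$-admissible coefficients, and $v(0)=e^{-n}v_0$. Also $|v|\le C\|\nabla\tilde u\|_{L^\infty}\le C$. Lemma \ref{grow} gives
\[
ce^{-n}e^{\sigma_1T_*}\le\|v(T_*)\|_{L^2(\Sigma)}\le C .
\]
This is false for a suitable $T_*\le n/\sigma_1+C$. So \eqref{boot} fails at some time $t_*\le T_*$ at which $\tilde u$ is smooth. Returning to the original units proves the theorem.
\end{proof}

\section{Appendix: Perturbations at the Initial Time}

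In Corollary \ref{cor} the perturbation is introduced shortly before the blow up. Here we show that the same growth can be started at $t=0$ in the linearized equation
\begin{equation}\label{lin}
v_t+u\cdot\nabla v+v\cdot\nabla u+\nabla p=0,\qquad\dv v=0,\qquad v\cdot n=0 .
\end{equation}
We assume that
\begin{itemize}
\item $u$ has an unstable swirl profile;
\item $u^z=0$ on the circle $\{r=1,\ z=0\}$;
\item $\|u(t)\|_{C^N}\le C_N\tau^{-C_N}$ for every $N$.
\end{itemize}
Let $\mathcal X$ be the Fr\'echet space of smooth divergence free fields on $\overline D$ that are tangent to the boundary.

\begin{theorem}\label{linear}
There is $c>0$ such that every closed subspace of $\mathcal X$ of finite codimension contains a dense $G_\delta$ set of data whose solutions of \eqref{lin} satisfy
\[
\limsup_{t\to T}\ \tau^{\mu}\log\|v(t)\|_{L^2}\ge c .
\]
\end{theorem}

\begin{proof}
Write $S=\tau^{-1-\mu}$. For a large integer $m$, define $t_1=T-\tau_1$ by $\tau_1^\beta=k/m$, and put $R=\tau_1^{-\mu}$. We work with complex fields whose cylindrical components are proportional to $e^{im\phi}$. Equation \eqref{lin} preserves this class.

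Let $t_2=t_1+\eta\tau_1$, with $\eta\le\frac12$ small and fixed. On $[t_1,t_2]$, rescale as in Section \ref{nonlin} and rotate with the singular circle. By \eqref{prof}, the coefficients are $\delta_0$-admissible for large $m$. Lemma \ref{grow} gives a solution with
\begin{equation}\label{win}
\|v(t_1)\|=1,\qquad \|v(t_1)\|_{H^N}\le C_Nm^N,\qquad \|v(t_2)\|\ge ce^{\sigma_1\eta R}.
\end{equation}
Extend it back to $t=0$. By the energy estimate, $e^{-C_0R}\le\|v(t)\|\le e^{C_0R}$ for $t\le t_1$.

\medskip
\noindent\underline{{\bf Step 1: $\|v(0)\|_{H^s}\le e^{o(R)}\|v(0)\|$ for each $s$.}}

\medskip
Let $K=re_\phi$ and $J=\nabla K$. Write $u=b+\Omega K$, where $\Omega=\chi(r)u^\phi/r$ and $\chi$ is a cutoff equal to $0$ for $r\le\frac12$ and to $1$ for $r\ge\frac34$. By \eqref{prof},
\[
\|\nabla b\|_{L^\infty}+\|\Omega\|_{L^\infty}=o(S),\qquad \|\nabla\Omega\|_{L^\infty}\le CS .
\]
Since $K\cdot\nabla v=imv+Jv$, equation \eqref{lin} reads
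\[
v_t+b\cdot\nabla v+im\Omega v+(v\cdot\nabla\Omega)K=f:=-2\Omega Jv-v\cdot\nabla b-\nabla p,
\]
where
\[
\Delta p=-2\operatorname{tr}\big((\nabla b+\Omega J)\nabla v\big)-2\nabla\Omega\cdot(imv+Jv),\qquad \partial_np|_{\partial D}=2\Omega v^\phi .
\]
Elliptic estimates give $\|f\|_{H^N}\le o(S)\|v\|_{H^N}+m^{C_N}\|v\|_{H^{N-1}}$ for $t\le t_1$.

The polynomial matrix $\Gamma=|K|^2-K\otimes K$ annihilates $K$, and $v\cdot\nabla\Omega=r^{-2}\Gamma v\cdot\nabla\Omega$. So the large term $(v\cdot\nabla\Omega)K$ is controlled by $\Gamma v$, and it is absent from the equation for $\Gamma v$. For $A\ge1$, the quantity $\mathcal E=\|v\|_{H^N}+A\|\Gamma v\|_{H^N}$ therefore satisfies, after interpolation of the $H^{N-1}$ norm,
\[
|\mathcal E'|\le C_N\big(S/A+A\,o(S)\big)\mathcal E+m^{C_{N,A}}\|v\| .
\]
Take $A=C_N$. Then $\|v(0)\|_{H^N}\le e^{C_1R}$ for large $m$, with $C_1$ independent of $N$. Interpolating between $L^2$ and $H^N$ gives $\|v(0)\|_{H^s}\le Ce^{(C_0+C_1)Rs/N}\|v(0)\|$. Since $N$ is arbitrary, the claim follows.

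\medskip
\noindent\underline{{\bf Step 2: Duality.}}

\medskip
Fix $s$. Let $\Lambda$ be the supremum over $t\le t_2$ of the $H^s\to L^2$ norm of the solution operator from $0$ to $t$, on fields of frequency $m$. Let $\omega$ be the vorticity of $u$. Let $v'$ solve \eqref{lin} with data $\PP(v(0)\times\omega(0))$, and define $\xi$ by
\[
\xi_t+u\cdot\nabla\xi-\xi\cdot\nabla u=v',\qquad \xi(0)=v(0).
\]
Then $\xi$ is divergence free and tangent to the boundary.

Put $\mathcal L=\partial_t+u\cdot\nabla+(\nabla u)^T$. Equation \eqref{lin} says that $\mathcal Lv=v\times\omega-\nabla p$, and the vorticity equation gives $\mathcal L(\xi\times\omega)=v'\times\omega$. Hence $v'-\xi\times\omega$ remains a gradient, and
\[
\frac d{dt}\int_Dv\cdot\bar\xi=\int_D\big((v\times\omega)\cdot\bar\xi+v\cdot(\bar\xi\times\omega)\big)=0 .
\]
So $\|v(0)\|^2\le\|\xi(t_1)\|$.

In the cylindrical frame, which turns at the rate $u^\phi/r=o(S)$, the matrix $\nabla u$ is strictly triangular up to $o(S)$. Giving the meridional components a large weight, we see that the gradient of the flow of $u$ between any two times in $[0,t_1]$ is at most $e^{o(R)}$. Therefore
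\[
\|v(0)\|^2\le\|\xi(t_1)\|\le e^{o(R)}(1+\Lambda)\|v(0)\|_{H^s}.
\]
With Step 1, this gives $\|v(0)\|_{H^s}\le e^{o(R)}(1+\Lambda)$. By \eqref{win},
\[
ce^{\sigma_1\eta R}\le\Lambda\|v(0)\|_{H^s}\le e^{o(R)}(1+\Lambda)^2 .
\]
Thus $\Lambda\ge e^{\sigma_1\eta R/3}$ for all large $m$.

\medskip
\noindent\underline{{\bf Step 3: Conclusion.}}

\medskip
Let $c=2^{-\mu}\sigma_1\eta/6$, which does not depend on $s$. Since $\tau^{-\mu}\le2^\mu R$ for $t\le t_2$, Step 2 gives smooth real data of frequency $\pm m$ and unit $H^s$ norm for which $\sup_te^{-c\tau^{-\mu}}\|v(t)\|$ tends to infinity with $m$.

A subspace of codimension $j$ contains a linear combination of any $j+1$ of these data whose largest coefficient has modulus $1$. Different frequencies are orthogonal in $L^2$ at all times. Since $s$ is arbitrary, the maps $v(0)\mapsto e^{-c\tau^{-\mu}}v(t)$ are not equicontinuous on this subspace. The Banach-Steinhaus theorem completes the proof.
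\end{proof}

\begin{remark}
Under the scaling \eqref{scal} we have $\mu/\beta=1/2$. So the angular frequency $m$ is amplified by at least $\exp(c\sqrt m)$ before the blow up, whatever the value of $\beta$.
\end{remark}

\end{document}
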